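\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\e{\varepsilon}
\def\ii{\mathrm{i}}
\def\E{\mathcal{E}}
\def\oG{\overline{\Gamma}}
\newcommand{\av}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{Complete Expansions of Fundamental Solutions\\ in Parabolic Homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For parabolic systems whose coefficients oscillate periodically in space and depend arbitrarily on time, we expand the fundamental solution to every order, with Gaussian bounds for the remainder and for its first and mixed derivatives. The constant at order $N$ is $C^{N+1}\sqrt{N!}$, and this growth is optimal. In particular, we remove the logarithmic factors from the estimates of Geng and Shen.
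\end{abstract}

\section{Introduction}

This paper concerns the fundamental solutions $\Gamma_\e(x,t;y,s)$ of the parabolic operators $\partial_t+\mathcal L_\e$ in $\R^d\times\R$, where
\begin{equation}
\mathcal L_\e=-\operatorname{div}\big(A(x/\e,t/\e^2)\nabla\big),\qquad \e>0 .
\end{equation}
The entries of $A=(A_{jk})_{1\le j,k\le d}$ are real measurable $m\times m$ matrices. Two conditions are always in force: ellipticity,
\begin{equation}\label{ell}
|Ap|\le\mu^{-1}|p|,\qquad Ap\cdot p\ge\mu|p|^2\qquad\text{for } p\in\R^{m\times d},
\end{equation}
and periodicity in space,
\begin{equation}\label{per}
A(y+n,s)=A(y,s)\qquad\text{for } n\in\Z^d .
\end{equation}
We call $A$ \emph{time-periodic} if also $A(y,s+1)=A(y,s)$. This is assumed only where stated. We write $\tau=t-s>0$ and $z=x-y$, and put $h^\e(x,t)=h(x/\e,t/\e^2)$.

Suppose that $A$ is time-periodic, and that $A\in\mathrm{VMO}_x$ if $m\ge2$. Geng and Shen \cite{GS} proved that
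\begin{equation}\label{GS}
|\Gamma_\e(x,t;y,s)-\Gamma_0(x,t;y,s)|\le C\e\,\tau^{-\frac{d+1}{2}}e^{-\kappa|z|^2/\tau},
\end{equation}
where $\Gamma_0$ is the fundamental solution of the homogenized operator. For H\"older continuous $A$ they also found the leading terms of $\nabla_x\Gamma_\e$, $\nabla_y\Gamma_\e$ and $\nabla_x\nabla_y\Gamma_\e$, with errors that contain an additional factor $\log(2+\sqrt\tau/\e)$.

Our aim is to continue these expansions to all orders, with optimal remainders and without periodicity in time. The only further hypothesis is local. For $\ell\in\{0,1\}$, we say that $A$ satisfies $(G_\ell)$ if the solution operators of $\partial_t+\mathcal L_1$ have kernels and, for some $K,\kappa_0>0$ and all $0<\tau\le1$,
\begin{equation}\label{G}
|\nabla_x^a\nabla_y^b\Gamma_1(x,t;y,s)|\le K\tau^{-\frac{d+a+b}{2}}e^{-\kappa_0|z|^2/\tau},\qquad 0\le a,b\le\ell .
\end{equation}
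This short-time bound does not involve homogenization. Condition $(G_0)$ holds if $m=1$ \cite{Aronson}, or if $A\in \mathrm{VMO}_x$ \cite{CDK}. Condition $(G_1)$ holds if $A$ is H\"older continuous, by $(G_0)$ and the interior Schauder estimates.

The terms of the expansion, constructed in Sections \ref{s3} and \ref{s4}, are
\begin{equation}\label{terms}
\Gamma^{(k)}_\e(x,t;y,s)=\sum_{|\alpha|+|\beta|+j=k}\chi_\alpha^\e(x,t)\,
\partial_x^\alpha\partial_y^\beta H_{j,\e}(x-y;t,s)\,\psi_\beta^\e(y,s).
\end{equation}
Here $\chi_\alpha$ and $\psi_\beta$ are spatially periodic correctors for the operator and its adjoint. We have $\chi_0=\psi_0=I$, and those of order one are the usual correctors $\chi_k$, $\psi_k$, $1\le k\le d$. The leading term $\oG_\e:=\Gamma_\e^{(0)}$ is the fundamental solution of
$$
\partial_t-\operatorname{div}\big(\widehat A(t/\e^2)\nabla\big),
$$
where the elliptic matrix $\widehat A(t)$ is given by (\ref{Ahat}). Some dependence on $t$ is unavoidable, since $A$ may be any function of time alone. If $A$ is time-periodic, then $\widehat A$ is the classical homogenized matrix and $\oG_\e=\Gamma_0$. In that case all the correctors are time-periodic, and $H_{j,\e}$ is a function of $(z,\tau)$ that does not depend on $\e$. Set
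$$
R_{N,\e}=\Gamma_\e-\sum_{0\le k<N}\e^k\,\Gamma_\e^{(k)} .
$$

\begin{thm}\label{T1}
Suppose that $A$ satisfies (\ref{ell}), (\ref{per}) and $(G_\ell)$. There are $C,\kappa>0$, depending only on $d,m,\mu,K,\kappa_0$, such that
\begin{equation}\label{main}
|\nabla_x^a\nabla_y^bR_{N,\e}(x,t;y,s)|\le
\frac{C^{N+1}\sqrt{N!}}{\min(\e,\sqrt\tau)^{a+b}}\;
\frac{\e^N}{\tau^{\frac{d+N}{2}}}\;e^{-\kappa|z|^2/\tau}
\end{equation}
for all $N\ge0$, $\e>0$, $t>s$, $0\le a,b\le\ell$ and a.e. $x,y\in\R^d$.

If, in addition, $A$ is time-periodic and the case $a=b=0$ of (\ref{G}) holds for all $\tau>0$, then (\ref{main}) holds for every $\kappa\in(0,\kappa_0)$, with $C$ depending also on $\kappa$.
\end{thm}

Estimate (\ref{GS}) is the case $N=1$, $a=b=0$. The case $N=0$ shows that $(G_\ell)$ is necessary for (\ref{main}). It also shows that, for time-periodic $A$ and $\ell=0$, the supremum of the admissible $\kappa$ in (\ref{main}) is the same as in the Gaussian bound for $\Gamma_\e$ itself. The cases $N=2,3$ give Theorems 1.2 and 1.3 of \cite{GS} without the logarithm.

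\begin{thm}\label{T2}
Suppose that $A$ satisfies (\ref{ell}), (\ref{per}) and $(G_1)$. Let $\Xi_{jk}=\delta_{jk}I+\partial_j\chi_k$ and $\widetilde\Xi_{jk}=\delta_{jk}I+\partial_j\psi_k$. Then, with $\kappa$ and the dependence of $C$ as in Theorem \ref{T1},
\begin{align}
\big|\partial_{x_j}\Gamma_\e-\Xi_{jk}^\e(x,t)\,\partial_{x_k}\oG_\e\big|
+\big|\partial_{y_j}\Gamma_\e-\partial_{y_k}\oG_\e\,\widetilde\Xi^\e_{jk}(y,s)\big|
&\le C\e\,\tau^{-\frac{d+2}{2}}e^{-\kappa|z|^2/\tau},\label{grad}\\
\big|\partial_{x_i}\partial_{y_j}\Gamma_\e-\Xi_{ik}^\e(x,t)\,\partial_{x_k}\partial_{y_l}\oG_\e\,\widetilde\Xi_{jl}^\e(y,s)\big|
&\le C\e\,\tau^{-\frac{d+3}{2}}e^{-\kappa|z|^2/\tau}.\label{mixed}
\end{align}
\end{thm}

One may ask whether the full series converges, or at least whether $\sqrt{N!}$ can be replaced by a sequence of slower growth. For the classical scalar operators the answer to both questions is negative, except in one rigid case. We write $\chi_p=\chi_kp_k$.

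\begin{thm}\label{T3}
Let $m=1$, and let $A=A(y)$ be symmetric and satisfy (\ref{ell}) and (\ref{per}). If
\begin{equation}\label{flat}
A(p+\nabla\chi_p)\cdot(p+\nabla\chi_p)=\widehat Ap\cdot p\quad\text{a.e., for every } p\in\R^d,
\end{equation}
then $\sum_k\e^k\Gamma_\e^{(k)}$ converges everywhere. Otherwise there are $c>0$ and an integer $q\ge1$ such that
\begin{equation}\label{lower}
\limsup_{\e\to0}\ \e^{-N}\sup_{x,y}|R_{N,\e}(x,1;y,0)|\ge c^N\sqrt{N!}\qquad\text{for } N=q,2q,3q,\dots
\end{equation}
\end{thm}

When $d=1$ we have $A(1+\chi')=\widehat A$, so (\ref{flat}) holds only for constant $A$.

For scalar equations we also obtain relative errors, in which the Gaussian factor is exactly that of the homogenized kernel.

\begin{thm}\label{T4}
Let $m=1$, and suppose that $A$ satisfies (\ref{ell}) and (\ref{per}). For every $N\ge0$,
\begin{equation}\label{rel}
|R_{N,\e}|\le C_N\,\sigma^N\,\oG_\e\qquad\text{whenever}\quad
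\sigma:=\frac{\e}{\sqrt\tau}\Big(1+\frac{|z|}{\sqrt\tau}\Big)^3\le1,
\end{equation}
where $C_N$ depends only on $d,\mu,N$. In particular, $|\Gamma_\e/\oG_\e-1|\le C\sigma$ in this region.
\end{thm}

For systems with merely measurable coefficients the pointwise estimates can fail, but the expansion remains valid in mean square on cells of size $\e$. Let $Q_\e(x,t)=B(x,\e)\times(t-\e^2,t)$.

\begin{thm}\label{T5}
{\rm (a)} Assume only (\ref{ell}) and (\ref{per}). Let $f\in L^2(\R^d;\R^m)$ be supported in $B(y,\e)$, and let $u$ be the energy solution of $(\partial_t+\mathcal L_\e)u=0$ with $u(\cdot,s)=f$. Let $u_N$ be the integral of $f$ against the kernel $\sum_{k<N}\e^k\Gamma_\e^{(k)}$. For $N\ge0$ and $\tau\ge2\e^2$,
\begin{equation}\label{rough}
\begin{aligned}
&\|(u-u_N)(\cdot,t)\|_{L^2(B(x,\e))}+\|\nabla(u-u_N)\|_{L^2(Q_\e(x,t))}\\
&\qquad\le C^{N+1}\sqrt{N!}\,\Big(\frac{\e}{\sqrt\tau}\Big)^{d+N}e^{-\kappa|z|^2/\tau}\|f\|_2,
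\end{aligned}
\end{equation}
where $C,\kappa>0$ depend only on $d,m,\mu$.

{\rm (b)} Let $d\ge3$ and $m=d+1$. There is a symmetric, time-independent $A$ satisfying (\ref{ell}) and (\ref{per}) such that, for every $\e>0$ and $t>s$, the solution operator from time $s$ to time $t$ has no kernel bounded by a Gaussian function of $x-y$. In particular, (\ref{GS}) fails at all times.
\end{thm}

For scalar, symmetric, time-independent coefficients, the Floquet--Bloch decomposition is a classical route to large-time asymptotics; see \cite[Chapter 2]{JKO}. In that setting, expansions of any fixed order were obtained for solutions by Ortega and Zuazua \cite{OZ}, and for the fundamental solution, with uniform and integral error bounds, by Zhikov and Pastukhova \cite{ZP}. Leading-order asymptotics in the large deviation range, for scalar time-independent operators, are given in \cite{HKN}. The expansions of \cite{GS} have been carried over to non-self-similar scales \cite{MN}, almost periodic coefficients \cite{GShi}, Dirichlet Green functions \cite{Wang} and random coefficients \cite{PWX}. The derivative estimates in \cite{Wang,PWX} also contain a logarithm, and higher-order expansions are mentioned in \cite{PWX} as a possible extension. As far as we know, the Gaussian remainder with optimal dependence on $N$ is new even for scalar time-independent equations.

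The dependence on $N$ allows us to truncate the series at an order that grows with $\tau/\e^2$. For elliptic equations with Gevrey data, this idea was used by Kamotski, Matthies and Smyshlyaev \cite{KMS}. Exponential bounds for correctors of high order also underlie \cite{AKS}.

\begin{cor}\label{cor}
Under the assumptions of Theorem \ref{T1}, there are $c,C>0$ such that, with $N=\lfloor c\tau/\e^2\rfloor$,
$$
|R_{N,\e}(x,t;y,s)|\le C\tau^{-d/2}\exp\Big\{-\frac{c\tau}{\e^2}-\frac{\kappa|z|^2}{\tau}\Big\}.
$$
\end{cor}

Let us outline the proof of Theorem \ref{T1}. Since $A$ depends on time, there is no fixed elliptic operator whose lowest Bloch eigenvalue could be expanded. We use instead a family of $m$-dimensional spaces that is invariant under the evolution and holomorphic in the quasimomentum. It is constructed by Hadamard's graph transform; analytic perturbations of operator cocycles play a similar role in limit theorems for random dynamical systems \cite{DFGV}. A suitable choice of bases in these spaces makes the reduced equation parabolic. Up to an exponentially small error, $\Gamma_\e$ is then a Fourier integral with a holomorphic matrix amplitude. Cauchy's inequality in the scale parameter produces the factor $\sqrt{N!}$, and a shift of the contour produces the Gaussian. These last steps are modelled on the Edgeworth and Cram\'er expansions of probability theory \cite{Petrov}.

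We close with some notation. Repeated indices are summed, $\T^d=\R^d/\Z^d$, and $\av{f}=\int_{\T^d}f$. Points of $\C^d$ are written $\zeta=\xi+\ii\eta$, and the dot product is bilinear. The symbol $[w^k]$ extracts a Taylor coefficient at $w=0$. Constants $c,C>0$ may change from line to line and never depend on $N$ or $\e$. Since
$$
\Gamma_\e(x,t;y,s)=\e^{-d}\Gamma_1(x/\e,t/\e^2;y/\e,s/\e^2),
$$
and the kernels $\e^k\Gamma_\e^{(k)}$ will scale in the same way, we take $\e=1$ and omit it unless it is displayed.

\section{Preliminaries}

Let $S(t,s)$ be the solution operator of $\partial_t+\mathcal L$ on $L^2(\R^d;\C^m)$, and let $u(t)=S(t,s)f$. Let $\varphi=\varphi(x)$ be real, with $|\nabla\varphi|\le\gamma$. Testing the equation with $e^{2\varphi}\bar u$, as in Davies' method \cite{Davies}, gives
\begin{equation}\label{energy}
\|e^\varphi u(t)\|_2^2+\mu\int_s^t\|e^\varphi\nabla u\|_2^2\le e^{2\nu\gamma^2\tau}\|e^\varphi f\|_2^2,\qquad \nu=2\mu^{-3}.
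\end{equation}
Unbounded $\varphi$ are handled by truncation. The same computation shows that the Cauchy problem is uniquely solvable in the energy spaces with weight $e^{-\gamma|x|}$. We use this to extend $S(t,s)$ to data of exponential growth.

For $\zeta\in\C^d$ and $f\in X:=L^2(\T^d;\C^m)$, set
$$
U_\zeta(t,s)f=e^{-\ii\zeta\cdot x}S(t,s)\big(e^{\ii\zeta\cdot x}f\big).
$$
This is the solution operator of
\begin{equation}\label{twist}
\partial_tu=(\partial_j+\ii\zeta_j)\big(A_{jk}(\partial_k+\ii\zeta_k)u\big)\qquad\text{on }\T^d .
\end{equation}
Its transpose with respect to $\av{f\cdot g}$ is $\widetilde U_{-\zeta}(-s,-t)$. Here the tilde refers to the coefficients $\widetilde A_{jk}(y,s)=A_{kj}(y,-s)^T$, which satisfy the same assumptions as $A$. Let $X_0$ be the subspace of functions of mean zero, so that $X=\C^m\oplus X_0$.

\begin{lemma}\label{L21}
{\rm (a)} The map $\zeta\mapsto U_\zeta(\cdot,s)$ is entire, with values in the bounded operators from $X$ to $C([s,s+2];X)\cap L^2(s,s+2;H^1(\T^d))$. It is bounded for $|\zeta|\le1$, uniformly in $s$.

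{\rm (b)} If $\xi\in[-\pi,\pi]^d$, then $\|U_\xi(t,s)\|\le e^{-\mu|\xi|^2\tau}$.

{\rm (c)} $U_0(t,s)$ fixes constants and preserves means. Its norm on $X_0$ is at most $e^{-4\pi^2\mu\tau}$.
\end{lemma}

\begin{proof}
The Cauchy problem for (\ref{twist}) with a source term defines an isomorphism from $L^2(H^1)\cap H^1(H^{-1})$ onto $L^2(H^{-1})\times X$. It is a polynomial in $\zeta$, so its inverse is entire. The bound in (a) is the energy estimate. For real $\xi$, solutions satisfy
$\frac12\frac{d}{dt}\|u\|^2\le-\mu\|(\nabla+\ii\xi)u\|^2$.
This gives (b), because $|2\pi n+\xi|\ge|\xi|$ for $n\in\Z^d$. Together with the divergence form of the equation and Poincar\'e's inequality, it also gives (c).
\end{proof}

For $f\in L^2(\R^d;\C^m)$, let $f_\xi(x)=\sum_{n\in\Z^d}e^{-\ii\xi\cdot(x+n)}f(x+n)$ be the Gelfand transform. Then
\begin{equation}\label{gelfand}
f=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}e^{\ii\xi\cdot x}f_\xi\,d\xi,\qquad
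\|f\|_2^2=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}\|f_\xi\|_X^2\,d\xi,
\end{equation}
and $(S(t,s)f)_\xi=U_\xi(t,s)f_\xi$.

The corrector $\chi_k$ is the matrix-valued solution of
\begin{equation}\label{cell}
(\partial_t+\mathcal L)\chi_k=\partial_jA_{jk}\quad\text{in }\T^d\times\R,\qquad
\av{\chi_k(t)}=0,\qquad \sup_t\|\chi_k(t)\|_{L^2(\T^d)}<\infty .
\end{equation}
By Lemma \ref{L21}(c), it is unique, and it is obtained as the limit of the solutions with zero data at time $s\to-\infty$. Its energy norm on unit time intervals is bounded by $C$. We put $\psi_k(y,s)=\widetilde\chi_k(y,-s)^T$. For $n\in\Z$ and $n\le t<n+1$, define
\begin{equation}\label{Ahat}
\widehat A_{jk}(t)=\int_n^{n+1}\av{A_{jk}+A_{jl}\partial_l\chi_k}\,dt'
-\frac12\av{\chi_j^T\chi_k}\Big|_{t'=n}^{t'=n+1}.
\end{equation}
Then $|\widehat A|\le C$. Testing the equation for $\chi_p$ with $\chi_p$ gives
\begin{equation}\label{Aell}
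\widehat A(t)p\cdot p=\int_n^{n+1}\av{A(p+\nabla\chi_p)\cdot(p+\nabla\chi_p)}\,dt'\ge\mu|p|^2 .
\end{equation}
If $A$ is time-periodic, then so is $\chi_k$, by uniqueness. The last term of (\ref{Ahat}) then vanishes, and $\chi_k$ and $\widehat A$ are those of \cite{GS}.

\section{Bloch waves for time-dependent coefficients}\label{s3}

\begin{prop}\label{P31}
There is $\rho_0\in(0,1)$ with the following property. For $|\zeta|<\rho_0$ and $t\in\R$ there are $m\times m$ matrices $\Lambda(\zeta;t)$ and matrix-valued functions $\Phi(\zeta;\cdot,t),\Psi(\zeta;\cdot,t)\in L^2(\T^d)$. They are holomorphic in $\zeta$ and bounded in norm uniformly in $(\zeta,t)$, and $\Lambda$ is constant in $t$ on each interval $[n,n+1)$. If $E_\zeta(t,s)$ is the propagator of $v'=-\Lambda(\zeta;t)v$, then for $t\ge s$ and $f\in X$,
\begin{gather}
\av{\Psi(t)\Phi(t)}=I,\label{norm}\\
U_\zeta(t,s)\Phi(s)=\Phi(t)E_\zeta(t,s),\qquad
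\av{\Psi(t)U_\zeta(t,s)f}=E_\zeta(t,s)\av{\Psi(s)f},\label{inv}\\
\|U_\zeta(t,s)f-\Phi(t)E_\zeta(t,s)\av{\Psi(s)f}\|_X\le Ce^{-c\tau}\|f\|_X .\label{gap}
\end{gather}
Moreover, with $\Lambda_2(\zeta;t)=\widehat A_{jk}(t)\zeta_j\zeta_k$,
\begin{equation}\label{taylor}
\Phi=I+\ii\zeta_k\chi_k+O(|\zeta|^2),\quad
\Psi=I-\ii\zeta_k\psi_k+O(|\zeta|^2),\quad
\Lambda=\Lambda_2+O(|\zeta|^3).
\end{equation}
All constants depend only on $d,m,\mu$. The three functions are real for $\zeta\in\ii\R^d$. If $A$ is time-periodic, then $\Phi$ and $\Psi$ are time-periodic and $\Lambda$ is independent of $t$.
\end{prop}

\begin{proof}
\emph{Step 1: integer times.} Write $T_n=U_\zeta(n+1,n)$ as a block matrix with respect to $X=\C^m\oplus X_0$. Let $\theta=e^{-4\pi^2\mu}$. By Lemma \ref{L21}, uniformly in $n$,
$$
T_n^{00}=I+O(|\zeta|),\qquad \|T_n^{01}\|+\|T_n^{10}\|\le C|\zeta|,\qquad \|T_n^{11}\|\le\theta+C|\zeta| .
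$$
We look for sequences of operators $g_n:\C^m\to X_0$ and $h_n:X_0\to\C^m$, $n\in\Z$, such that
\begin{align*}
g_{n+1}&=(T_n^{10}+T_n^{11}g_n)(T_n^{00}+T_n^{01}g_n)^{-1},\\
h_n&=(T_n^{00}+h_{n+1}T_n^{10})^{-1}(T_n^{01}+h_{n+1}T_n^{11}).
\end{align*}
On the closed unit balls of the corresponding $\ell^\infty$ spaces, the right-hand sides have norm and Lipschitz constant at most $\theta+C|\zeta|$. So for small $\zeta$ each equation has a unique solution there. The solutions are holomorphic in $\zeta$, being uniform limits of Picard iterates. They vanish at $\zeta=0$, and hence are $O(|\zeta|)$.

Regard $g_n$ as a matrix-valued function on $\T^d$. For small $\zeta$, define $V_n:\C^m\to X$ and $W_n:X\to\C^m$ by
\begin{equation}\label{frame}
V_n=(I+g_n)\big(I+\av{g_n(-\zeta)^Tg_n(\zeta)}\big)^{-1/2},\qquad
W_n=\big((I,h_n)V_n\big)^{-1}(I,h_n).
\end{equation}
Then $W_nV_n=I$, so $P_n=V_nW_n$ is a projection. The equations for $g_n$ and $h_n$ say that $T_n$ maps the range and the kernel of $P_n$ into those of $P_{n+1}$. Therefore, with $M_n=W_{n+1}T_nV_n=I+O(|\zeta|)$,
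$$
T_nP_n=P_{n+1}T_n,\qquad T_nV_n=V_{n+1}M_n,\qquad W_{n+1}T_n=M_nW_n .
$$
At $\zeta=0$ the projection $P_n$ is the mean. Hence $\|T_n(I-P_n)\|\le\theta+C|\zeta|\le e^{-c}$ if $\rho_0$ is small. Multiplying these operators, we obtain
\begin{equation}\label{dgap}
\|U_\zeta(n,k)(I-P_k)\|\le Ce^{-c(n-k)},\qquad n\ge k .
\end{equation}

\emph{Step 2: all times.} Put $\Lambda(\zeta;t)=-\log M_n$ for $n\le t<n+1$, so that $E_\zeta(n+1,n)=M_n$. For integers $n\le t$ and $k\ge s$, define
$$
\Phi(t)=U_\zeta(t,n)V_nE_\zeta(n,t),\qquad
\av{\Psi(s)f}=E_\zeta(s,k)W_kU_\zeta(k,s)f .
$$
By Step 1, these expressions do not depend on $n$ and $k$, and they satisfy (\ref{norm}) and (\ref{inv}). The choice $n=\lfloor t\rfloor$, $k=\lceil s\rceil$ shows that they are holomorphic and bounded. If $\tau\ge1$, the operator in (\ref{gap}) is then
$$
U_\zeta(t,n)\,U_\zeta(n,k)(I-P_k)\,U_\zeta(k,s),
$$
and (\ref{gap}) follows from (\ref{dgap}). For $\tau<1$ it is trivial. The assertions about reality and time-periodicity follow from the construction and the uniqueness of the fixed points.

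\emph{Step 3: Taylor coefficients.} The function $u(t)=\Phi(t)E_\zeta(t,n)$ solves (\ref{twist}), and equals $I$ when $\zeta=0$. Integrating the equation over the torus, we get for $n\le t\le n+1$
\begin{equation}\label{mean}
\av{\Phi(t)}E_\zeta(t,n)-\av{V_n}=\ii\zeta_j\int_n^t\av{A_{jl}(\partial_l+\ii\zeta_l)u}\,dt'=O(|\zeta|^2).
\end{equation}
By (\ref{frame}), $\av{V_n}=I+O(|\zeta|^2)$. Taking $t=n+1$ in (\ref{mean}) gives $\Lambda=O(|\zeta|^2)$. It follows that $\av{\Phi(t)}=I+O(|\zeta|^2)$ for all $t$. Differentiating (\ref{twist}) at $\zeta=0$, we see that the coefficient of $\ii\zeta_k$ in $\Phi$ satisfies (\ref{cell}). It is therefore $\chi_k$.

By (\ref{norm}), the linear part of $\Psi$ also has mean zero. By (\ref{inv}), $(E_\zeta(n,s)\Psi(s))^T$, as a function of $-s$, solves (\ref{twist}) with $\widetilde A$ and $-\zeta$. This identifies the linear part of $\Psi$ in the same way.

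Finally, (\ref{frame}) now gives
$\av{V_n}=I-\frac12\zeta_j\zeta_k\av{\chi_j^T\chi_k}(n)+O(|\zeta|^3)$.
If $Q$ denotes the quadratic part of $\Lambda(\zeta;n)$, the quadratic terms of (\ref{mean}) at $t=n+1$ read
$$
-Q-\frac12\zeta_j\zeta_k\av{\chi_j^T\chi_k}\Big|_n^{n+1}
=-\zeta_j\zeta_k\int_n^{n+1}\av{A_{jk}+A_{jl}\partial_l\chi_k}\,dt' .
$$
By (\ref{Ahat}), $Q=\Lambda_2$.
\end{proof}

The higher-order correctors are defined by
$$
\Phi(\zeta;x,t)=\sum_\alpha(\ii\zeta)^\alpha\chi_\alpha(x,t),\qquad
\Psi(\zeta;y,s)=\sum_\beta(-\ii\zeta)^\beta\psi_\beta(y,s).
$$
The cell problems for $\chi_\alpha$ are found by comparing powers of $\zeta$ in
$\partial_t\Phi-(\nabla+\ii\zeta)\cdot A(\nabla+\ii\zeta)\Phi=\Phi\Lambda$.
Let $\rho_1=\rho_0/(4\sqrt d)$ and
$$
\omega_0=\sum_\alpha\rho_1^{|\alpha|}|\chi_\alpha|,\qquad
\omega_1=\omega_0+\sum_\alpha\rho_1^{|\alpha|}|\nabla\chi_\alpha| .
$$
Define $\widetilde\omega_0,\widetilde\omega_1$ in the same way from the $\psi_\beta$. Wherever $\omega_a(x,t)$ is finite, $\nabla^a\Phi(\zeta;x,t)$ is holomorphic in $|\zeta|<\rho_1$ and bounded by $\omega_a(x,t)$. The same applies to $\Psi$.

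\begin{lemma}\label{L32}
For every $t$,
$$
\|\omega_0(\cdot,t)\|_{L^2(\T^d)}+\|\widetilde\omega_0(\cdot,t)\|_{L^2(\T^d)}+\|\omega_1\|_{L^2(\T^d\times(t-1,t))}\le C .
$$
If $(G_\ell)$ holds, then $\omega_\ell+\widetilde\omega_\ell\le C$.
\end{lemma}

\begin{proof}
By Cauchy's formula on a polydisc, a uniform bound for $\Phi$ in any of these norms gives the bound $C(2\rho_1)^{-|\alpha|}$ for $\chi_\alpha$ in that norm, and similarly for $\Psi$. The bounds in $L^2(\T^d)$ are part of Proposition \ref{P31}. For $t-1\le t'\le t$,
$$
\Phi(t')=U_\zeta(t',t-1)\Phi(t-1)E_\zeta(t-1,t').
$$
So Lemma \ref{L21}(a) bounds $\Phi$ in $L^2(t-1,t;H^1)$. Under $(G_\ell)$, the operator $U_\zeta(t,t-1)$ and its transpose are bounded from $X$ to $W^{\ell,\infty}(\T^d)$, uniformly for $|\zeta|\le1$. By (\ref{inv}), $\Phi(t)$ and $\Psi(t)$ are then bounded in $W^{\ell,\infty}$.
\end{proof}

If $m=1$, the same argument with Nash's estimate shows that all the correctors are H\"older continuous in space.

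\section{A two-scale expansion of arbitrary order}\label{s4}

We introduce a complex scale parameter $w$. Let $E_\zeta^w(t,s)$ be the propagator of
$$
v'=-w^{-2}\Lambda(w\zeta;t)\,v .
$$
By (\ref{taylor}), it is holomorphic on $\{(w,\zeta)\in\C\times\C^d:|w\zeta|<\rho_0\}$, and
\begin{equation}\label{pert}
|w^{-2}\Lambda(w\zeta;t)-\Lambda_2(\zeta;t)|\le C|w|\,|\zeta|^3 .
\end{equation}

\begin{lemma}\label{L41}
There are $c,C>0$ and $\rho\in(0,\rho_1)$ such that, for all sufficiently small $\kappa>0$,
\begin{equation}\label{Ebound}
|E_\zeta^w(t,s)|\le C\exp\Big\{\frac{\tau|\eta|^2}{4\kappa}-c\tau|\zeta|^2\Big\}
\qquad\text{if } |w\zeta|\le\rho,\ t>s .
\end{equation}
The constants and the threshold for $\kappa$ depend only on $d,m,\mu$. Under the additional assumptions in Theorem \ref{T1}, (\ref{Ebound}) holds for every $\kappa\in(0,\kappa_0)$, with $c,C,\rho$ depending also on $K,\kappa_0,\kappa$.
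\end{lemma}

\begin{proof}
By (\ref{Aell}) and the boundedness of $\widehat A$,
\begin{equation}\label{coer}
\operatorname{Re}\big(\Lambda_2(\zeta;t)v\cdot\bar v\big)\ge\big(\tfrac\mu2|\zeta|^2-C|\eta|^2\big)|v|^2 .
\end{equation}
The right-hand side of (\ref{pert}) is at most $C\rho|\zeta|^2$. The first assertion follows by differentiating $|v|^2$, if $\rho$ is small.

Under the additional assumptions, the Gaussian bound and Minkowski's inequality give $\|U_\zeta(t,s)\|\le Ce^{\tau|\eta|^2/(4\kappa_0)}$. By (\ref{norm}) and (\ref{inv}),
$$
|e^{-\tau\Lambda(\zeta)}|=|\av{\Psi(t)U_\zeta(t,s)\Phi(s)}|\le Ce^{\tau|\eta|^2/(4\kappa_0)}\qquad\text{for }|\zeta|<\rho_0 .
$$
Replace $(\zeta,\tau)$ by $(w\zeta,\tau/w^2)$ and let $w\downarrow0$. This gives the same bound for $e^{-\tau\Lambda_2(\zeta)}$, for all $\zeta\in\C^d$. Take a weighted geometric mean with the bound that follows from (\ref{coer}), giving the latter a small weight. For any fixed $\kappa<\kappa_0$ we obtain
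$$
|e^{-\tau\Lambda_2(\zeta)}|\le C\exp\big\{\tau|\eta|^2/(4\kappa)-2c\tau|\zeta|^2\big\}.
$$
By Duhamel's formula and Gronwall's inequality, the perturbation (\ref{pert}) multiplies this bound by at most $e^{C\rho\tau|\zeta|^2}$. We choose $\rho$ with $C\rho\le c$.
\end{proof}

Fix $\kappa$ and $\rho$ for which (\ref{Ebound}) holds. The coefficient $[w^j]E^w_\zeta$ is entire in $\zeta$. By Cauchy's inequality on the circle $|w|=\rho/|\zeta|$, it is bounded by $(|\zeta|/\rho)^j$ times the right-hand side of (\ref{Ebound}). We complete the definition (\ref{terms}) by setting
\begin{equation}\label{Hj}
\begin{aligned}
H_j(z;t,s)&=\frac1{(2\pi)^d}\int_{\R^d}e^{\ii\xi\cdot z}\,[w^j]E_\xi^w(t,s)\,d\xi,\\
H_{j,\e}(z;t,s)&=\e^{-d-j}H_j(z/\e;t/\e^2,s/\e^2).
\end{aligned}
\end{equation}
By (\ref{taylor}), $H_0$ is the fundamental solution of $\partial_t-\operatorname{div}(\widehat A(t)\nabla)$. If $A$ is time-periodic, then $E_\xi^w=\exp\{-\tau w^{-2}\Lambda(w\xi)\}$, and a change of variables shows that $H_{j,\e}=H_j$.

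Given $z$ and $\tau$, let
$$
\eta_*=2\kappa z/\tau,\qquad \Pi=\R^d+\ii\eta_* .
$$
Note that $-\eta_*\cdot z+\tau|\eta_*|^2/(4\kappa)=-\kappa|z|^2/\tau$. Moving the integration in (\ref{Hj}) to $\Pi$, we obtain
\begin{equation}\label{Hbound}
|\partial_z^\alpha H_j(z;t,s)|\le C_{\alpha,j}\,\tau^{-\frac{d+|\alpha|+j}{2}}e^{-\kappa|z|^2/\tau}.
\end{equation}

All the terms (\ref{terms}) come from one generating function,
$$
F(w,\zeta)=e^{\ii\zeta\cdot z}\,\Phi(w\zeta;x,t)\,E^w_\zeta(t,s)\,\Psi(w\zeta;y,s)=\sum_{k\ge0}w^kF_k(\zeta).
$$
Indeed, $\Gamma^{(k)}=(2\pi)^{-d}\int_{\R^d}F_k(\xi)\,d\xi$. We fix $r\in(0,\rho/4]$ and compare the partial sums with the kernel
$$
\Theta(x,t;y,s)=\frac1{(2\pi)^d}\int_{|\xi|<r}F(1,\xi)\,d\xi .
$$
For $a,b\in\{0,1\}$, write $D=\nabla_x^a\nabla_y^b$ and $\Omega=\omega_a(x,t)\,\widetilde\omega_b(y,s)$. We use $\E_N$ for any expression of the form
$$
\E_N=C^{N+1}\sqrt{N!}\ \min(1,\sqrt\tau)^{-a-b}\,\tau^{-\frac{d+N}{2}}e^{-\kappa|z|^2/\tau},
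$$
where $C$ may increase from line to line. The factorial will come from the elementary inequality
\begin{equation}\label{elem}
u^Ne^{-u^2/2}\le\sqrt{N!},\qquad u\ge0 .
\end{equation}
For example, (\ref{elem}) shows that for any fixed $c>0$,
\begin{equation}\label{absorb}
e^{-c\tau}e^{-\kappa|z|^2/\tau}\le\E_N\qquad\text{if }\tau\ge1 .
\end{equation}

\begin{lemma}\label{L42}
For every sufficiently small $\delta>0$, the following estimates hold for all $N\ge0$, with constants depending on $\delta$ and $r$.

{\rm (a)} If $\tau\le1/\delta$ or $|z|\ge\delta\tau$, then $\sum_{k<N}|D\Gamma^{(k)}|\le\Omega\,\E_N$.

{\rm (b)} If $\tau\ge1$ and $|z|\le\delta\tau$, then $\big|D\Theta-\sum_{k<N}D\Gamma^{(k)}\big|\le\Omega\,\E_N$.
\end{lemma}

\begin{proof}
By (\ref{Ebound}), for $|w\zeta|\le\rho$,
\begin{equation}\label{Fbound}
|DF(w,\zeta)|\le J(\zeta):=C\,\Omega\,(1+|\zeta|)^{a+b}
\exp\Big\{-\eta\cdot z+\frac{\tau|\eta|^2}{4\kappa}-c\tau|\zeta|^2\Big\}.
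\end{equation}
Cauchy's inequality gives $|DF_k(\zeta)|\le(|\zeta|/\rho)^kJ(\zeta)$. Since $DF_k$ is entire, it follows that
$D\Gamma^{(k)}=(2\pi)^{-d}\int_\Pi DF_k\,d\xi$.
By (\ref{elem}), $|\zeta|^Ne^{-c\tau|\zeta|^2/2}\le\sqrt{N!}\,(c\tau)^{-N/2}$. Hence
\begin{equation}\label{moment}
\int_\Pi|\zeta|^NJ(\zeta)\,d\xi\le\Omega\,\E_N,\qquad\text{and so}\qquad |D\Gamma^{(k)}|\le\Omega\,\E_k .
\end{equation}
Summing over $k<N$ proves (a) when $\tau\le1/\delta$. Next, if $0<r'\le\rho/2$ and $|\zeta|\ge r'$, then
\begin{equation}\label{high}
\sum_{k<N}|DF_k(\zeta)|\le\sum_{k<N}2^{-k}(|\zeta|/r')^kJ(\zeta)\le2(|\zeta|/r')^NJ(\zeta).
\end{equation}
Assume that $2\kappa\delta\le r$. If $|z|\ge\delta\tau$, then $|\zeta|\ge|\eta_*|\ge2\kappa\delta$ on all of $\Pi$. So (\ref{high}) with $r'=2\kappa\delta$ and (\ref{moment}) complete the proof of (a).

In case (b) we have $|\eta_*|\le r$. Slice the ball $|\xi|<r$ into segments parallel to $\eta_*$, and apply Cauchy's theorem on the rectangle over each segment. This moves the integral for $D\Theta$ to $\Pi\cap\{|\xi|<r\}$. On the vertical sides, $\zeta=\xi+\ii\vartheta\eta_*$ with $|\xi|=r$ and $0\le\vartheta\le1$. There the exponent in (\ref{Fbound}) is at most
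$$
-(2\vartheta-\vartheta^2)\kappa|z|^2/\tau-cr^2\tau\le-cr^2\tau .
$$
Thus the sides contribute at most $C\Omega e^{-cr^2\tau}$. If $\kappa\delta^2\le cr^2/2$, this is bounded by $\Omega\E_N$, by (\ref{absorb}).

On $\Pi\cap\{|\xi|<r\}$ we have $|\zeta|\le\rho/2$, and therefore
$$
\Big|DF(1,\zeta)-\sum_{k<N}DF_k(\zeta)\Big|\le\sum_{k\ge N}|DF_k(\zeta)|\le2(|\zeta|/\rho)^NJ(\zeta).
$$
On the rest of $\Pi$ we use (\ref{high}) with $r'=r$. Now (b) follows from (\ref{moment}).
\end{proof}

\begin{lemma}\label{L43}
Let $\Theta(t,s)$ be the operator with kernel $\Theta(x,t;y,s)$. Then
$$
\|S(t,s)-\Theta(t,s)\|_{L^2\to L^2}\le Ce^{-c\tau},
$$
and $\Theta(t,s)=S(t,t')\Theta(t',s')S(s',s)$ for $s\le s'\le t'\le t$.
\end{lemma}

\begin{proof}
For compactly supported $f$, we have $\int_{\R^d}e^{-\ii\xi\cdot y}\Psi(\xi;y,s)f(y)\,dy=\av{\Psi(s)f_\xi}$. Therefore
$$
(\Theta(t,s)f)_\xi=\mathbf 1_{\{|\xi|<r\}}\,\Phi(t)E_\xi(t,s)\av{\Psi(s)f_\xi}.
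$$
The identity follows from (\ref{inv}). For the estimate we use (\ref{gelfand}), together with (\ref{gap}) when $|\xi|<r$ and Lemma \ref{L21}(b) when $|\xi|\ge r$.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
By Lemma \ref{L32}, $\Omega\le C$. We first record a rough bound for $\tau>1$. Let $t'=t-\frac12$, $s'=s+\frac12$, and
$$
p=\nabla_x^a\Gamma(x,t;\cdot,t'),\qquad q=\nabla_y^b\Gamma(\cdot,s';y,s).
$$
Since $S(t,s)=S(t,t')S(t',s')S(s',s)$,
\begin{equation}\label{sandwich}
D\Gamma(x,t;y,s)=\int_{\R^d}p\;S(t',s')q .
\end{equation}
By (\ref{G}), for $\eta\in\R^d$ the $L^2$ norms of $e^{\eta\cdot(x-\cdot)}p$ and $e^{\eta\cdot(\cdot-y)}q$ are at most $Ce^{|\eta|^2/(8\kappa_0)}$. So (\ref{energy}) gives
$$
e^{\eta\cdot z}|D\Gamma|\le C\exp\big\{|\eta|^2/(4\kappa_0)+\nu|\eta|^2(\tau-1)\big\}.
$$
Let $\kappa_1=\min\{\kappa_0,1/(4\nu)\}$ and take $\eta=2\kappa_1z/\tau$. This yields
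\begin{equation}\label{far}
|D\Gamma(x,t;y,s)|\le Ce^{-\kappa_1|z|^2/\tau}\qquad\text{for }\tau>1 .
\end{equation}
Under the additional assumptions of the theorem, (\ref{sandwich}) is bounded by a convolution of three Gaussians, and (\ref{far}) holds with $\kappa_1=\kappa_0$.

In either case, fix $\kappa<\kappa_1$ for which (\ref{Ebound}) holds, and take $r=\rho/4$. By Lemma \ref{L41}, every $\kappa<\kappa_0$ is allowed in the second case. By Lemma \ref{L43}, formula (\ref{sandwich}) also holds with $D\Theta$ on the left and $\Theta(t',s')$ on the right. Hence
\begin{equation}\label{near}
|D\Gamma-D\Theta|\le C e^{-c(\tau-1)}\|p\|_2\|q\|_2\le Ce^{-c\tau}\qquad\text{for }\tau>1 .
\end{equation}
Choose $\delta\le1$ as in Lemma \ref{L42}, so small that $\kappa\delta^2\le c/2$ for the constant $c$ in (\ref{near}). There are three regions.

If $\tau\le1$, then $|D\Gamma|\le\E_N$ by (\ref{G}), and Lemma \ref{L42}(a) bounds the partial sum.

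If $\tau>1$ and $|z|\ge\delta\tau$, then (\ref{far}) and (\ref{absorb}) give
$$
|D\Gamma|\le Ce^{-(\kappa_1-\kappa)\delta^2\tau}e^{-\kappa|z|^2/\tau}\le\E_N ,
$$
and Lemma \ref{L42}(a) again bounds the partial sum.

If $\tau>1$ and $|z|\le\delta\tau$, then (\ref{near}) and (\ref{absorb}) give
$$
|D\Gamma-D\Theta|\le Ce^{-c\tau/2}e^{-\kappa|z|^2/\tau}\le\E_N ,
$$
and we apply Lemma \ref{L42}(b).

Thus $|DR_N|\le\E_N$ in all three regions. Rescaling gives (\ref{main}).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
By Lemma \ref{L32}, each corrector is bounded together with its gradient. If $\tau\le1$, then (\ref{G}) and (\ref{Hbound}) bound each term in (\ref{grad}) and (\ref{mixed}) separately.

Let $\tau>1$. By Theorem \ref{T1}, $\partial_{x_i}\partial_{y_j}R_3$ is bounded by the right-hand side of (\ref{mixed}). Expand $\partial_{x_i}\partial_{y_j}(\Gamma^{(0)}+\Gamma^{(1)}+\Gamma^{(2)})$ by Leibniz' rule. Since $\chi_0$ and $\psi_0$ are constant, in every nonzero term the factor $H_n$ carries at least one $x$-derivative and at least one $y$-derivative. The terms with $n=0$ and exactly one derivative of each kind add up to
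$\Xi_{ik}\,\partial_{x_k}\partial_{y_l}\oG\,\widetilde\Xi_{jl}$.
By (\ref{Hbound}), all the other terms are bounded by $C\tau^{-(d+3)/2}e^{-\kappa|z|^2/\tau}$. This proves (\ref{mixed}). The same argument with $N=2$ and one derivative proves (\ref{grad}).
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
Take $c=(eC)^{-2}$, with $C$ from (\ref{main}). Then
$$
C^N\sqrt{N!}\,(\e/\sqrt\tau)^N\le(C\sqrt c)^N=e^{-N}\le e^{1-c\tau/\e^2}.\qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{T3}}

The lower bound does not require symmetry or independence of time.

\begin{prop}\label{P61}
Let $m=1$ and let $A$ be time-periodic. If $\Lambda\not\equiv\Lambda_2$, then (\ref{lower}) holds for some $c>0$ and $q\ge1$.
\end{prop}

\begin{proof}
Write $H_N(z)=H_N(z;1,0)$. By (\ref{norm}),
$\sum_{\alpha+\beta=\gamma}(-1)^{|\beta|}\av{\psi_\beta\chi_\alpha}=0$ for $\gamma\ne0$.
Let $\e^{-2}$ be an integer and $z\in\e\Z^d$. By (\ref{terms}) and periodicity, the average of $\Gamma_\e^{(N)}(y+z,1;y,0)$ over $y\in[0,\e]^d$ is then $H_N(z)$. All the kernels here are continuous in $(x,y)$. By Theorem \ref{T1}, $\e^{-N}R_{N,\e}-\Gamma_\e^{(N)}\to0$ uniformly at $t=1$, $s=0$. Hence the left-hand side of (\ref{lower}) is at least $\|H_N\|_\infty$.

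Choose a real unit vector $\xi_0$ along which $\Lambda$ is not quadratic. Then
$$
\Lambda(w\xi_0)=w^2\big(\lambda+Q(w)\big),\qquad Q(w)=\beta w^q+O(w^{q+1}),
$$
with $\lambda>0$, $q\ge1$ and $\beta\ne0$. By (\ref{Hj}), the Fourier transform of $H_N$ at $\sqrt u\,\xi_0$, for $u>0$, is
$$
u^{N/2}e^{-\lambda u}\,p_N(u),\qquad\text{where}\quad p_N(u)=[w^N]\,e^{-uQ(w)} .
$$
If $N=qn$, then $p_N$ is a polynomial of degree $n$ with leading coefficient $(-\beta)^n/n!$. By Chebyshev's theorem, a monic polynomial of degree $n$ has maximum modulus at least $(L/4)^n$ on an interval of length $L$. So
$$
\max_{N\le u\le2N}|p_N(u)|\ge\frac{|\beta|^n(N/4)^n}{n!}\ge(|\beta|/4)^n .
$$
Consequently $\|H_N\|_1\ge N^{N/2}e^{-2\lambda N}(|\beta|/4)^n\ge c^N\sqrt{N!}$.

On the other hand, the proof of (\ref{moment}), with $\Phi$ and $\Psi$ replaced by $1$, gives $|H_N(z)|\le C^{N+1}\sqrt{N!}\,e^{-\kappa|z|^2}$. Therefore
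$$
c^{2N}N!\le\|H_N\|_1^2\le\|H_N\|_\infty\Big(\int_{\R^d}|H_N|^{1/2}\Big)^2\le C^{N+1}\sqrt{N!}\,\|H_N\|_\infty .
$$
This proves (\ref{lower}).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
By uniqueness in (\ref{cell}), $\chi_p$ is the time-independent elliptic corrector. In view of Proposition \ref{P61}, the second assertion follows once we show that $\Lambda\equiv\Lambda_2$ implies (\ref{flat}).

Suppose that $\Lambda\equiv\Lambda_2$, and take $\zeta=-\ii p$ with $p\in\R^d$ small. Then $\Phi$ is real, and $\frac12\le\Phi\le2$ by Lemma \ref{L32}. Since $\Phi\,e^{t\widehat Ap\cdot p}$ solves (\ref{twist}), the space-time periodic function $v=\log\Phi$ satisfies
\begin{equation}\label{HJ}
\partial_tv+\widehat Ap\cdot p=\operatorname{div}\big(A(p+\nabla v)\big)+A(p+\nabla v)\cdot(p+\nabla v)
\end{equation}
in the sense of distributions. Integrate over $\T^d\times(0,1)$. By the symmetry of $A$, the corrector equation and (\ref{Aell}), we get
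$$
\widehat Ap\cdot p=\widehat Ap\cdot p+\int_0^1\av{A\nabla(v-\chi_p)\cdot\nabla(v-\chi_p)}\,dt .
$$
Thus $\nabla v=\nabla\chi_p$, and the divergence term in (\ref{HJ}) vanishes. Integrating (\ref{HJ}) over a period in $t$ alone gives (\ref{flat}) for small $p$. By homogeneity it holds for all $p$.

Now assume (\ref{flat}). By polarization it holds for complex $p$. Let $\chi=(\chi_1,\dots,\chi_d)$ and $\phi=e^{\ii\zeta\cdot\chi}$. A direct computation gives
$$
U_\zeta(t,s)\phi=e^{-\tau\Lambda_2}\phi,\qquad U_\zeta(t,s)^T\phi^{-1}=e^{-\tau\Lambda_2}\phi^{-1}.
$$
For small $\zeta$, the number $c_\zeta=\av{\Psi(s)\phi}$ is not zero. The second identity in (\ref{inv}) with $\tau=1$ then gives $\Lambda=\Lambda_2$. For general $\tau$ it shows that $c_\zeta$ is independent of $s$. Take $\zeta$ so small that $|\Lambda_2|$ is less than the constant $c$ in (\ref{gap}). Putting $f=\phi$ in (\ref{gap}) and letting $s\to-\infty$, we get $\Phi=\phi/c_\zeta$. Pairing (\ref{gap}) with $\phi^{-1}$ and letting $t\to\infty$, we get $\Psi=c_\zeta\phi^{-1}$.

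It follows that $H_j=0$ for $j\ge1$, and that $\Phi(\zeta;x,t)\Psi(\zeta;y,s)=e^{\ii\zeta\cdot(\chi(x)-\chi(y))}$. Hence $\sum_k\e^k\Gamma_\e^{(k)}$ is the Taylor series, evaluated at $w=\e$, of the entire function
$$
w\mapsto\Gamma_0\big(x+w\chi(x/\e),t;\,y+w\chi(y/\e),s\big).\qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{T4}}

Since $m=1$, condition $(G_0)$ holds with constants depending only on $d$ and $\mu$. With $\e=1$, the assumption $\sigma\le1$ implies $\tau\ge1$ and $|z|\le\tau^{2/3}$. Let $\Sigma$ be the symmetric part of $\int_s^t\widehat A$. Then $\mu\tau I\le\Sigma\le C\tau I$ and
$$
\oG=\det(4\pi\Sigma)^{-1/2}\,e^{-\Sigma^{-1}z\cdot z/4}\ge c\,\tau^{-d/2}e^{-C\tau^{1/3}} .
$$
As $\sigma\ge\tau^{-1/2}$, any error of size $e^{-c\tau}$ is at most $C_N\sigma^N\oG$. For bounded $\tau$, the quantity $\sigma^N\oG$ is bounded below, and (\ref{rel}) follows from Theorem \ref{T1}. So we may take $\tau$ large and, by (\ref{near}), replace $\Gamma$ by $\Theta$. The radius $r$ is fixed below.

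We now integrate over the plane $\operatorname{Im}\zeta=\eta:=\frac12\Sigma^{-1}z$. Note that $|\eta|\le C\tau^{-1/3}\le r$ for large $\tau$. Move the integrals for $\Gamma^{(k)}$ and $\Theta$ to this plane, as in Lemma \ref{L42}. By (\ref{Fbound}), the vertical sides contribute at most $Ce^{C\tau^{1/3}-cr^2\tau}$, which is an admissible error. Since $E_\zeta^w$ is scalar, completing the square and using (\ref{pert}) gives, on the plane,
\begin{equation}\label{saddle}
|F(w,\zeta)|\le C\tau^{d/2}\,\oG\,\exp\big\{-\mu\tau|\xi|^2+C_1\tau|w||\zeta|^3\big\}\qquad\text{for }|w\zeta|\le\rho .
\end{equation}
Let $\lambda=|\zeta|/\rho+\tau|\zeta|^3$. Cauchy's inequality on $|w|=1/\lambda$ yields
$$
|F_k(\zeta)|\le C\lambda^k\,\tau^{d/2}\,\oG\,e^{-\mu\tau|\xi|^2}.
$$
Fix $r\le\rho/4$ with $8C_1r\le\mu$. Since $|\zeta|^3\le4|\xi|^3+4|\eta|^3$ and $\tau|\eta|^3\le C$, estimate (\ref{saddle}) also gives
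$|F(1,\zeta)|\le C\tau^{d/2}\,\oG\,e^{-\mu\tau|\xi|^2/2}$ for $|\xi|<r$. We claim that
\begin{equation}\label{relrem}
\Big|\mathbf 1_{\{|\xi|<r\}}F(1,\zeta)-\sum_{k<N}F_k(\zeta)\Big|\le C_N\lambda^N\,\tau^{d/2}\,\oG\,e^{-\mu\tau|\xi|^2/2}.
\end{equation}
If $\lambda<r/\rho$, then $|\xi|<r$ and $\lambda<1/4$, and we sum the tail of the series. If $\lambda\ge r/\rho$, we bound each term separately. This proves the claim.

Finally, $\sqrt\tau|\zeta|\le C(1+|z|/\sqrt\tau)(1+\sqrt\tau|\xi|)$, so that $\lambda\le C\sigma(1+\sqrt\tau|\xi|)^3$. Integrating (\ref{relrem}) in $\xi$ gives (\ref{rel}). \qed

\section{Proof of Theorem \ref{T5}}

\emph{Part (a).} Denote the points in the statement by $(x_0,t_0)$ and $y_0$, and let $z_0=x_0-y_0$ and $\tau_0=t_0-s\ge2$. Write $\|\cdot\|_*$ for the expression on the left-hand side of (\ref{rough}). Estimate (\ref{energy}) with a linear weight, optimized in its slope, gives
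\begin{equation}\label{r1}
\|u\|_*\le Ce^{-|z_0|^2/(8\nu\tau_0)}\|f\|_2 .
\end{equation}
Fix $\kappa<1/(8\nu)$ for which (\ref{Ebound}) holds, and take $r=\rho/4$. By Lemma \ref{L43}, $u-\Theta(\cdot,s)f$ is a solution, and its $L^2$ norm at time $t_0-1$ is at most $Ce^{-c\tau_0}\|f\|_2$. So (\ref{energy}) with $\varphi=0$ gives
\begin{equation}\label{r2}
\|u-\Theta(\cdot,s)f\|_*\le Ce^{-c\tau_0}\|f\|_2 .
\end{equation}

For $(x,t)\in\overline{Q_1(x_0,t_0)}$ and $y\in B(y_0,1)$, we have $|z-z_0|\le2$ and $\tau_0/2\le\tau\le\tau_0$. Suppose that a kernel and its $x$-gradient are bounded there by $\Omega\E_N$, with $b=0$ and $a=0,1$ respectively. By the first part of Lemma \ref{L32} and the Cauchy--Schwarz inequality, its integral against $f$ is then bounded in $\|\cdot\|_*$ by the right-hand side of (\ref{rough}), with $\kappa/2$ in place of $\kappa$. Lemma \ref{L42} provides such bounds, and it does not use $(G_\ell)$.

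Let $\delta$ be small. If $\tau_0\ge16/\delta$ and $|z_0|\le\delta\tau_0/4$, then $|z|\le\delta\tau$. In this case we use Lemma \ref{L42}(b), together with (\ref{r2}) and (\ref{absorb}). Otherwise, either $\tau\le16/\delta$ or $|z|\ge\delta\tau/8$. We then bound $u_N$ by Lemma \ref{L42}(a) with $\delta/16$, and we bound $u$ by (\ref{r1}) and (\ref{absorb}). This proves (\ref{rough}).

\medskip
\emph{Part (b).} We make De Giorgi's singular solution \cite{DeGiorgi} periodic by adding one linear component. As in \cite{Soucek}, the coefficients are built from a solution and its flux.

Fix $1<\gamma<d/2$. Let $h$ be smooth on $(0,\infty)$, with $h(r)=r^{-\gamma}$ for $r\le1/8$ and $h(r)=0$ for $r\ge1/4$. On the cube $[-\frac12,\frac12]^d$, with $r=|x|$ and $P=x\otimes x/r^2$, put
$$
v_0=h(r)\,x,\qquad Z_0=hP+\Big(h+\frac{rh'}{d-1}\Big)(I-P),
$$
and extend both periodically. For radial functions $f,g$ we have
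$$
\operatorname{div}\big(fP+g(I-P)\big)=\Big(f'+\frac{(d-1)(f-g)}{r}\Big)\frac xr .
$$
So $\operatorname{div}Z_0=0$ away from $\Z^d$. Since $\gamma<d-1$, this also holds in the sense of distributions in $\R^d$. Moreover $v_0\in H^1_{\rm loc}$, and $\nabla v_0=(h+rh')P+h(I-P)$. Thus
$$
Z_0\cdot\nabla v_0=(d-2\gamma)\,r^{-2\gamma}\qquad\text{for } r<1/8 .
$$
Outside this ball, $Z_0$ and $\nabla v_0$ are bounded in the cube.

Let $v=(v_0,Mx_1)$, which takes values in $\R^{d+1}$. Let $Z$ be $Z_0$ with the additional row $Me_1$, and put $p=\nabla v$. For large $M$ we have $Z\cdot p\ge c(|Z|^2+|p|^2)>0$. Define
$$
A=I-\frac{p\otimes p}{|p|^2}+\frac{Z\otimes Z}{Z\cdot p}\qquad\text{on }\R^{m\times d}.
$$
This field is periodic, symmetric and bounded. To see that it is elliptic, write $q=\lambda p/|p|+q'$ with $q'\perp p$. Then $Aq\cdot q=|q'|^2+(Z\cdot q)^2/(Z\cdot p)$, while $|\lambda|\le C|Z\cdot q|/|p|+C|q'|$. Hence $Aq\cdot q\ge c|q|^2$.

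Since $A\nabla v=Z$, the function $v$ is a stationary solution, and so $S(t,s)v=v$ for all $t>s$. It is the sum of a linear function and a periodic function in $L^2_{\rm loc}$. If $S(t,s)$ had a kernel bounded by a Gaussian, $v$ would therefore be locally bounded. But $|v_0|=r^{1-\gamma}$ near the origin. \qed

\end{document}
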